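\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\ep}{\epsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\po}{\partial\Omega}
\newcommand{\mq}{\mathbf q}
\newcommand{\dd}{\mathfrak d}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\Op}{O_{\prec}}
\newcommand{\Ol}{O_{\lesssim}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title[Towers of layers along boundary minimal submanifolds]{Towers of layers along boundary minimal submanifolds for supercritical problems}
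\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J61, 35B33, 35B44}
\keywords{Supercritical exponent; sign-changing solutions; bubble towers; minimal submanifolds; resonance}

\begin{abstract}
We study the Dirichlet problem for $-\Delta v=|v|^{q-1}v$ in a bounded smooth domain of $\R^N$, with $q=\frac{N-\kappa+2}{N-\kappa-2}-\ep$ and $1\le\kappa\le N-3$. Let $K$ be a nondegenerate $\kappa$-dimensional minimal submanifold of the boundary whose mean curvature vector points out of the domain. For every $k$ we construct solutions with $k$ layers of alternating sign, concentrating along $K$ at different rates, for all $\ep$ outside a set whose density at $0$ vanishes to infinite order. No symmetry is assumed. The case $\kappa=1$ proves a conjecture of Kim and Pistoia. In every torus-like domain we obtain such towers for all small $\ep$.
\end{abstract}
\maketitle

\section{Introduction}
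We are concerned with the Lane--Emden--Fowler problem
\begin{equation}\label{pb}
\Delta v+|v|^{q-1}v=0\quad\text{in }\mathcal D,\qquad v=0\quad\text{on }\partial\mathcal D,
\end{equation}
in a bounded smooth domain $\mathcal D\subset\R^N$, when $q$ lies just below one of the critical exponents
\[2^*_{N,\kappa}=\frac{N-\kappa+2}{N-\kappa-2},\qquad 0\le\kappa\le N-3.\]
For $q\ge 2^*_{N,0}$ solvability depends on the domain. Star-shaped domains carry no nontrivial solution \cite{Po}. Nontrivial homology produces one at $q=2^*_{N,0}$ \cite{BC}, but there are domains homotopic to $\mathbb S^\kappa$ with no nontrivial solution for $q\ge2^*_{N,\kappa}$ \cite{Pa}.

Let $q=2^*_{N,\kappa}-\ep$. When $\kappa=0$, Pistoia--Weth \cite{PW} and Musso--Pistoia \cite{MP} found towers of arbitrarily many bubbles with alternating signs. When $\kappa=1$ and $N\ge8$, del Pino--Musso--Pacard \cite{DMP} found, for nonresonant $\ep$, a positive solution concentrating along a nondegenerate closed geodesic of $\partial\mathcal D$ with negative inner normal curvature. Deng--Mahmoudi--Musso \cite{DMM} extended this to minimal submanifolds with $N-\kappa\ge7$, for a sequence $\ep\to0$. The solutions in \cite{DMP,DMM} have a single layer.

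More is known in the torus-like domains
\begin{equation}\label{torus}
\mathcal D=\{(y^1,\dots,y^l,z)\in\R^{\kappa_1+1}\times\dots\times\R^{\kappa_l+1}\times\R^{N-\kappa-l}:\ (|y^1|,\dots,|y^l|,z)\in\Omega\},
\end{equation}
where $\kappa_i\ge1$, $\kappa=\sum\kappa_i$, and $\Omega$ is a bounded smooth domain with closure in $(0,\infty)^l\times\R^{N-\kappa-l}$. Rotation invariant solutions solve an equation in $\Omega$ with the weight $a=x_1^{\kappa_1}\cdots x_l^{\kappa_l}$. Using this, Ackermann--Clapp--Pistoia \cite{ACP} obtained layers with a common rate of concentration. Kim--Pistoia \cite{KP} obtained towers of $k$ layers, for every $k$, when $N-\kappa\ge4$ and $\Omega$ and $a$ have $N-\kappa-1$ reflection symmetries. They expected both restrictions to be removable (see also \cite[Problem 3]{CP}). They also conjectured that towers exist along the geodesics of \cite{DMP}, for a sequence of exponents.

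\medskip
We prove all three statements. To treat them together, we study
\begin{equation}\label{main}
-\operatorname{div}(a\nabla u)=a|u|^{p-1-\ep}u\quad\text{in }\Omega\subset\R^N,\qquad u=0\quad\text{on }\po,\qquad p=\frac{n+2}{n-2},\quad n=N-\kappa .
\end{equation}
For a submanifold $\Sigma$ with mean curvature vector $\vec H_\Sigma$ in $\R^N$, let $\cH_\Sigma=(\nabla\log a)^\perp-\vec H_\Sigma$. The first variation of $\int_\Sigma a$ along a normal field $X$ is $\int_\Sigma a\,\cH_\Sigma\cdot X$. Let $\nu$ be the inner unit normal of $\po$. Our assumptions are the following.
\begin{enumerate}
\item[(a1)] $\Omega$ is a bounded $C^\infty$ domain, $a\in C^\infty(\overline\Omega)$ is positive, and $K\subset\po$ is a closed connected embedded submanifold of dimension $\kappa\le N-3$.
\item[(a2)] $K$ is a nondegenerate critical point of $\int_Ka$ among submanifolds of $\po$. That is, the part of $\cH_K$ tangent to $\po$ vanishes, and its linearization, the Jacobi operator $\mathcal J$, has trivial kernel.
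\item[(a3)] $h:=\cH_K\cdot\nu>0$ on $K$.
\end{enumerate}
Put $\gamma=\frac{n-2}2$ and $\alpha_n=[n(n-2)]^{\gamma/2}$. Let $U(y)=\alpha_n(1+|y|^2)^{-\gamma}$ on $\R^n$, $A=\int U^{p+1}$ and $B=\int U^p$. With $\varsigma=\gamma A/(n\alpha_nB)$, define
\begin{equation}\label{q0}
\beta_i=1+\frac{2i-1}{n-2},\qquad t^0=\frac{\gamma^2}h,\qquad d_1^0=2t^0(k\varsigma)^{\frac1{n-2}},\qquad d_{i+1}^0=((k-i)\varsigma)^{\frac2{n-2}}d_i^0 .
\end{equation}

\begin{thm}\label{thm1}
Assume (a1)--(a3) and $\kappa\ge1$, and let $k\ge1$. There is a set $\mathcal B\subset(0,1)$, with $|\mathcal B\cap(0,\ep)|=O(\ep^m)$ for every $m$, such that for $\ep\in(0,1)\setminus\mathcal B$ problem \eqref{main} has a classical solution $u_\ep$ with exactly $k$ nodal domains. As $\ep\to0$,
\begin{equation}\label{shape}
u_\ep=\chi_*\sum_{i=1}^k(-1)^{i+1}\delta_i(z)^{-\gamma}\,U\big(x/\delta_i(z)\big)+o(1)\quad\text{in }H^1(\Omega).
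\end{equation}
Here $(z,x)$ are normal coordinates around an embedding $\xi:K\to\Omega$, and $\chi_*$ is a cut-off to a tube of fixed radius. Uniformly on $K$ we have $\xi(z)\to z$, $\ep^{-1}\operatorname{dist}(\xi,\po)\to t^0$ and $\ep^{-\beta_i}\delta_i\to d_i^0$.
\end{thm}

When $\kappa=0$ no value of $\ep$ has to be excluded, and (a2) can be weakened. Call a compact set of critical points of $a|_{\po}$ \emph{stable} if, in each of its neighbourhoods, every function sufficiently $C^1$-close to $a$ has a critical point. Nondegenerate critical points and sets of strict local minima or maxima are stable.

\begin{thm}\label{thm2}
Let $\kappa=0$ and $n=N\ge3$, and let $\Omega$ and $a$ be as in (a1). Let $\mathcal O$ be a stable critical set of $a|_{\po}$ on which $\partial_\nu a>0$. For every $k\ge1$ and all small $\ep$, problem \eqref{main} has a solution with exactly $k$ nodal domains and of the form \eqref{shape}, where $K$ is a point of $\po$ whose distance to $\mathcal O$ tends to $0$.
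\end{thm}

For the original problem these results give the following.

\begin{thm}\label{thm3}
Let $1\le\kappa\le N-3$, $k\ge1$ and $q=2^*_{N,\kappa}-\ep$.
\begin{enumerate}
\item[(i)] Suppose that $\partial\mathcal D$ contains a closed connected embedded nondegenerate minimal submanifold $K$ of dimension $\kappa$ with $\vec H_K\cdot\nu<0$. Then \eqref{pb} has a tower of $k$ layers along $K$ for $\ep$ outside a set $\mathcal B$ as in Theorem \ref{thm1}.
\item[(ii)] In every domain of the form \eqref{torus}, problem \eqref{pb} has a rotation invariant tower of $k$ layers for all small $\ep$.
\end{enumerate}
\end{thm}

Part (i) with $\kappa=1$ is the conjecture of \cite{KP}, and it holds for all $N\ge4$. Already for $k=1$ it adds the codimensions $3\le N-\kappa\le6$ to \cite{DMP,DMM}. Unlike in \cite{DMP}, the excluded set is not explicit, and we do not know whether it can be taken empty. We also require $a\in C^\infty$, where \cite{KP} requires $C^2$; this costs nothing in Theorem \ref{thm3}.

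The ansatz, the rates $\beta_i$ and the reduced function $\Phi$ below come from \cite{MP,KP}. The strategy of combining approximations of arbitrary order with the monotonicity of small eigenvalues is due to Malchiodi--Montenegro \cite{MM}; see also \cite{MaM,DMM}. Towers raise two further difficulties. First, the nonlinearity is not smooth on the nodal set, which obstructs expansions of high order. We straighten that set, in the spirit of the hodograph method \cite{KN}, and use Angenent's parameter trick \cite{An}. Second, resonances occur at all the frequencies $\delta_i^{-1}$, $i\le k$, and $\ep^{1/2}\delta_i^{-1}$, $i<k$. We show that all of them move in the same direction as $\ep$ varies.

Section \ref{s2} states the steps of the construction and deduces the theorems. Section \ref{s3} solves an auxiliary problem, Section \ref{s4} studies its dependence on the parameters, and Section \ref{s5} expands the reduced equations. Section \ref{s6} treats the resonances. Three linear estimates are proved in the Appendix.

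\medskip\noindent\textbf{Notations.}

\noindent - $f(u)=|u|^{p-1-\ep}u$, $\Delta_a=a^{-1}\operatorname{div}(a\nabla\,\cdot\,)$, $S(u)=-\Delta_au-f(u)$ and $\dd=\operatorname{dist}(\cdot,\po)$.

\noindent - $c,C>0$ do not depend on $\ep$, and $X\asymp Y$ means $cY\le X\le CY$.

\noindent - $X\lesssim Y$, or $X=\Ol(Y)$, means $|X|\le C_\sigma\ep^{-\sigma}Y$ for \emph{every} $\sigma>0$.

\noindent - $X\prec Y$, or $X=\Op(Y)$, means $|X|\le C\ep^cY$ for \emph{some} $c>0$. Up to the end of Section \ref{s5} this $c$ depends only on $N,\kappa,k$.

\noindent - A function $g$ of parameters in a fixed cube, with values in a normed space, is \emph{tame} if all its derivatives, including $g$ itself, are $O(\ep^{-C})$ with one exponent $C$. The inequality $\|D^jg\|_\infty\le C(\|g\|_\infty^{1-j/l}\|D^lg\|_\infty^{j/l}+\|g\|_\infty)$ with $l$ large shows that
\begin{equation}\label{interp}
\text{if $g$ is tame and $g\lesssim\ep^b$ (resp.\ $g\prec\ep^b$), then the same bound holds for all its derivatives.}
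\end{equation}

\section{Preliminaries and scheme of the proofs}\label{s2}
\subsection{The approximate solution}
Let $L_0=-\Delta-pU^{p-1}$ on $\R^n$, with quadratic form $Q_0$. On $D^{1,2}(\R^n)$ this form has index one, and its kernel is spanned by $\psi_0=-\gamma U-y\cdot\nabla U$ and $\psi_j=-\partial_jU$, $1\le j\le n$ (see \cite{BE}). The negative eigenvalue $-\Lambda$ of $L_0$ has a radial, exponentially decaying eigenfunction $\cN$ with $\int\cN^2=1$.

For $0\le j\le n$ let $Z_j$ be a multiple of $\psi_j$ times a fixed radial cut-off in $C_c^\infty(\R^n\setminus\{0\})$, normalized by $\int Z_j\psi_l=\mathbf 1_{j=l}$. Choose a radial $\Upsilon\in C_c^\infty(\R^n\setminus\{0\})$ with $Q_0(\Upsilon)=-2$, and put $Z_{n+1}=-L_0\Upsilon$. If $\phi=b\Upsilon+\phi_1$ with $Q_0(\phi_1,\Upsilon)=0$, then $Q_0(\phi)+(\int Z_{n+1}\phi)^2=2b^2+Q_0(\phi_1)$. Hence
\begin{equation}\label{pos}
\widetilde Q_0(\phi):=Q_0(\phi)+\sum_{j=0}^{n+1}\Big(\int Z_j\phi\Big)^2>0\qquad\text{for }0\neq\phi\in D^{1,2}(\R^n).
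\end{equation}

Let $E=E'\oplus\R\nu$ be the normal bundle of $K$ in $\R^N$. Indices $1,\dots,n$ refer to a local orthonormal frame of $E$ ending with $\nu$. The parameters are
\[\mq=(\omega,t,d_1,\dots,d_k,s_1,\dots,s_k,e_1,\dots,e_k),\]
where $\omega$ is a section of $E'$, the $s_i$ are sections of $E$, and $t,d_i,e_i$ are functions on $K$. Let $\mq^0$ be given by \eqref{q0} and $\omega=s_i=e_i=0$. We let $\mq$ depend on $\ep$ and on a parameter $\tau$ in a finite dimensional cube. Such a family is \emph{admissible} if it stays in a small fixed $C^2$-neighbourhood of $\mq^0$ and each of its derivatives in $(z,\log\ep,\tau)$ is bounded. Constants may depend on the family.

Let $K_\omega\subset\po$ be the image of $z\mapsto\exp_z\omega(z)$, and set
\[\xi(z)=\exp_z\omega+\ep t\,\nu(\exp_z\omega),\qquad\Sigma=\xi(K),\qquad\delta_i=\ep^{\beta_i}d_i .\]
We identify $E_z$ isometrically with the normal space of $\Sigma$ at $\xi(z)$. The vector $\nu(z)$ goes to the normalized projection of $\nu(\exp_z\omega)$, and $E_z'$ goes to its orthogonal complement by the isometric factor of the projection. This gives normal coordinates $(z,x)\mapsto\xi(z)+x$. Let $r=\operatorname{dist}(\cdot,\Sigma)$ and $\cT=\Omega\cap\{r<r_*\}$, with $r_*$ small and fixed. We denote the fibres of $\cT$ by $F_z$.

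In $\cT$ we have $a\,dy=m(z,x)\,dx\,dz$, and we put $m_0=m(z,0)$. The fibres are flat, and the gradient splits orthogonally into $\nabla_x$ and a horizontal part $\nabla_h$. Accordingly $\Delta_a=\Delta_v+\Delta_h$ with $\Delta_v=m^{-1}\operatorname{div}_x(m\nabla_x)$. Moreover
\begin{equation}\label{dist}
\dd=\ep t+x_n+O(\ep r+r^2),
\end{equation}
with the corresponding bounds for the derivatives.

For a function $g$ on $\R^n$ let $g_{[i]}=(-1)^{i+1}\delta_i^{-\gamma}g(x/\delta_i-s_i)$. Put $U_i=|U_{[i]}|$ and $Z_{ij}=\delta_i^{-2}(Z_j)_{[i]}$. With $\chi_*$ a cut-off in $r$, equal to $1$ for $r\le r_*/2$ and supported in $r<r_*$, define
\[\bar U_i=\frac{\alpha_n\delta_i^\gamma}{\big(\delta_i^2+|x-\delta_is_i|^2+4(\ep t+\delta_is_{i,n})\dd\big)^{\gamma}},\qquad V=\chi_*\sum_{i=1}^k(-1)^{i+1}(U_i-\bar U_i).\]
The function $V$ vanishes on $\po$.

We next introduce the weights. Let $\rho=r+\ep^{\beta_k}$. Let $\cK$ be the symmetric kernel with
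\[\cK(\rho,\varrho)=\frac{\rho^\gamma(\rho+\ep)}{\varrho^\gamma(\varrho+\ep)}\quad\text{for }\rho\le\varrho,\qquad\text{and put}\quad W_i=\cK(\rho,\ep^{\beta_i}),\quad W=\sum_iW_i,\quad w=\rho^{-\gamma}W .\]
Note that $-\log\cK$ is a distance. Put $r_i=\ep^{1+2i/(n-2)}$ for $0\le i<k$, and $r_k=0$. We call $\{\rho\asymp\delta_i\}$ the $i$-th \emph{core}, $\{r\asymp r_i\}$ the $i$-th \emph{neck}, $\{cr_i\le r\le Cr_{i-1}\}$ the $i$-th \emph{zone}, and $\{r\ge c\ep\}$ the \emph{exterior}. Then $W\asymp1$ on the cores, $W\asymp\ep^{1/2}$ on the necks, and $c\ep^{(n+1)/2}\le W\le C\ep^{1/2}$ on the exterior. On the $i$-th zone $W\asymp\rho^\gamma U_i\ge c\ep^{1/2}$. We shall often use that
\begin{equation}\label{W}
\sum_{l\ne i}W_l+\rho^\gamma\sum_l\bar U_l\le\frac{C\ep}W\ \text{ on the $i$-th zone},\qquad\rho W\le C(\delta_1+\ep^{3/2})\prec\ep\ \text{ in }\Omega .
\end{equation}
Let $\chi_i$ be a standard cut-off in $r$, equal to $1$ for $r_i\le r\le c_*r_{i-1}$ and supported in $r_i/2\le r\le2c_*r_{i-1}$, with $c_*$ small. Set $T_{ij}=\chi_i(\psi_j)_{[i]}$ for $0\le j\le n$.

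Finally, fix a small $\alpha>0$. For a weight $b$, let $\|\phi\|_{l,\alpha;b}$ be the supremum over $y\in\Omega$ of $b(y)^{-1}$ times the $C^{l,\alpha}$ norm of $\phi$ on $\Omega\cap B(y,c\rho(y))$, rescaled to unit size.

\subsection{Scheme of the proofs}
We first solve the penalized problem
\begin{equation}\label{P}
S(u)=\sum_{i=1}^k\sum_{j=0}^{n+1}c_{ij}Z_{ij},\qquad u|_{\po}=0,\qquad c_{ij}(z):=\ep^{3/4}e_i\mathbf 1_{j=n+1}-\int_{F_z}(u-U_{[i]})Z_{ij}\,dx .
\end{equation}
The next two propositions do not use (a2).

\begin{prop}\label{p1}
For every admissible family and small $\ep$, problem \eqref{P} has a solution $u$ with the following properties.
\begin{enumerate}
\item[(i)] $\|u\|_{3,\alpha;w}\le C$.
\item[(ii)] $|u-V|+\rho|\nabla(u-V)|$ is $\prec\ep^{1/2}\rho^{-\gamma}$ in $\Omega$, and is $\prec w$ where $r\le\ep^{1/2}$.
\item[(iii)] On the $i$-th neck, $1\le i<k$, we have $(-1)^{i+1}x\cdot\nabla_xu\asymp w$. For some $C_1$, outside the annuli $C_1^{-1}<r/r_i<C_1$, $1\le i<k$, we have $|u|\asymp w\min\{1,\dd/\rho\}$, and there $u$ has the sign $(-1)^{i+1}$ on the $i$-th zone.
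\end{enumerate}
\end{prop}

It remains to make the $c_{ij}$ vanish. Write $c_i=(c_{i1},\dots,c_{in})\in E_z$. We replace the equation $c_k=0$ by the vanishing of the total force
\[\cF(z)=-\frac1{m_0}\int_{F_z}S(u)\,\nabla_xu\;m\,dx\in E_z .\]
By Proposition \ref{p1},
\begin{equation}\label{Fc}
\cF=\delta_k^{-1}(\mathrm{Id}+o(1))\,c_k+\text{the other $c_{ij}$ with coefficients }O(\delta_k^{-1}).
\end{equation}
Write $\cH_{K_\omega}=\cH'_\omega+h_\omega\nu$ as a section of $E'\oplus\R\nu$, and define
\begin{gather*}
\Phi=\frac{kA}nh_\omega t+\frac{I_0}2+\sum_{i=1}^{k-1}I_i-\frac{\gamma^2A}n\sum_{i=1}^k\log d_i,\\
I_0=\alpha_nB\Big(\frac{d_1}{2t}\Big)^{2\gamma},\qquad I_i=\alpha_nB\Big(\frac{d_{i+1}}{d_i}\Big)^\gamma(1+|s_i|^2)^{-\gamma}.
\end{gather*}

\begin{prop}\label{p2}
The $c_{ij}$ and $\cF$ are tame functions of $(z,\log\ep,\tau)$. The following expansions hold, together with all their derivatives:
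\begin{gather*}
\ep^{-1}(c_{i0}+s_i\cdot c_i)=d_i\partial_{d_i}\Phi+\Op(1),\qquad\ep^{-1}c_i=\partial_{s_i}\Phi+\Op(1),\\
c_{i,n+1}=-\ep^{3/4}e_i+\Ol(\ep),\qquad\cF=\tfrac{kA}n\cH'_\omega+(\partial_t\Phi)\,\nu+\Op(1).
\end{gather*}
\end{prop}

At $\mq^0$ we have $I_i=(k-i)\gamma A/n$ for $0\le i<k$, and $\Phi$ is critical in $(t,d,s)$. Its Hessian there has the following structure.
\begin{itemize}
\item The block in $(t,\log d)$ is positive definite. Indeed, up to a linear term, $\Phi$ is a sum of exponentials of $k+1$ independent linear forms in $(\log t,\log d)$.
\item The block in $s_i$ is $-2\gamma I_i\,\mathrm{Id}$ for $i<k$. All other second derivatives involving the $s_i$ vanish.
\end{itemize}

\begin{prop}\label{p3}
Assume (a2). For every $M$ there is an admissible family $\mq=\mq(\ep)$ with $s_k=0$ such that, with all derivatives, $\mq-\mq^0\prec1$ and $c_{ij}=O(\ep^M)$.
\end{prop}
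\begin{proof}
Fix $s_k=0$. Let $\mathcal C(\mq)$ be the list of $\ep^{-1}(c_{i0}+s_i\cdot c_i)$, $\ep^{-3/4}c_{i,n+1}$, $\cF$, and $\ep^{-1}c_i$ for $i<k$. By Proposition \ref{p2}, $\mathcal C=\mathcal M+O(\ep^c)$ with all derivatives. Here $\mathcal M$ is a differential operator independent of $\ep$, and $\mathcal M(\mq^0)=0$. The linearization $D\mathcal M(\mq^0)$ is triangular, with diagonal blocks $\frac{kA}n\mathcal J$, the Hessian of $\Phi$, and $-\mathrm{Id}$. So it is an isomorphism on smooth sections.

Define $\mq^{l+1}=\mq^l-D\mathcal M(\mq^0)^{-1}\mathcal C(\mq^l)$. Suppose that $\mq^l-\mq^0=O(\ep^c)$ and $\mathcal C(\mq^l)=O(\ep^{c(l+1)})$, with all derivatives; this is true for $l=0$. Then $\mq^{l+1}=\mq^l+\ep^{c(l+1)}\mathbf r$, where $\mathbf r$ has bounded derivatives. The family $\mq^l+\tau\mathbf r$ is admissible for $\tau$ in a small fixed interval. Therefore
\[\partial_\tau\mathcal C(\mq^l+\tau\mathbf r)=D\mathcal M(\mq^0)\mathbf r+O(\ep^c+|\tau|).\]
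Integration over $0\le\tau\le\ep^{c(l+1)}$ gives $\mathcal C(\mq^{l+1})=O(\ep^{c(l+2)})$ with all derivatives. Take $l$ large and use \eqref{Fc} and \eqref{interp}.
\end{proof}

\begin{prop}\label{p4}
Assume (a2) and $\kappa\ge1$. There is $C_2=C_2(N,\kappa,k)$ with the following property. Let $u$ correspond to the family of Proposition \ref{p3} with $M\ge C_2$, and let $L=-\Delta_a-f'(u)$ with Dirichlet conditions. For $l\ge1$ and small $\ep_1$, the set of $\ep\in[\ep_1/2,\ep_1]$ for which $L$ has an eigenvalue in $[-\ep_1^{l+C_2},\ep_1^{l+C_2}]$ has measure at most $\ep_1^l$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm1}]
Fix $l$, and take $\ep$ outside the sets of Proposition \ref{p4}. Since $|f'(u)|\le\ep^{-C}$, finitely many steps of elliptic regularity give $\|L^{-1}\|_{L^\infty\to C^1}\le\ep^{-l-C}$, with $C$ independent of $M$. The function $u+\phi$ solves \eqref{main} if
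\[\phi=L^{-1}\big(-S(u)+f(u+\phi)-f(u)-f'(u)\phi\big).\]
We have $\|S(u)\|_\infty\le\ep^{M-C}$. On the ball $\|\phi\|_{C^1}\le\ep^{M/2}$, the remaining terms in the bracket have Lipschitz constant at most $\ep^{\alpha M/2-C}$. For $M$ large the right-hand side is therefore a contraction of this ball.

Property (iii) of Proposition \ref{p1} persists for $u+\phi$. So the nodal set consists of $k-1$ nested tubes around $\Sigma$, and there are exactly $k$ nodal domains. The form \eqref{shape} follows from Proposition \ref{p1}(ii), $\mq\to\mq^0$ and \eqref{W}. Finally, let $l\to\infty$ slowly along the dyadic intervals.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
For $\xi_0\in\po$ near $\mathcal O$, take $K=\{\xi_0\}$ and $s_k=0$. Moving $\xi_0$ amounts to varying $\omega$. By Proposition \ref{p2} and the implicit function theorem, we can solve all the equations $\mathcal C=0$ except the $E'$ component of $\cF=0$. The solution $(t,d,s,e)$ is locally unique, and is smooth in $\xi_0$ with bounded derivatives.

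Let $j_\ep(\xi_0)$ be the energy of the corresponding $u$. Only $c_k$ may be nonzero, and $|c_k|\le C\delta_k|\cF|$ by \eqref{Fc}. By Lemma \ref{lY} below, the derivative of $u$ in a unit direction $\dot\omega$ is $-(\dot\omega+O(\ep))\cdot\nabla u+\Ol(w)$. Pairing it with $S(u)$, we find
\[\nabla j_\ep=a(\xi_0)\,\cF+o(|\cF|).\]
Hence $j_\ep\to\frac{kA}na$ in $C^1$, and $j_\ep$ has critical points approaching $\mathcal O$. At such a point $\cF=0$, so $c_k=0$ and $u$ solves \eqref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Part (i) is Theorem \ref{thm1} with $a=1$. For (ii), the function $v=u(|y^1|,\dots,|y^l|,z)$ solves \eqref{pb} if $u$ solves \eqref{main} in $\Omega\subset\R^{N-\kappa}$ with $a=\prod x_i^{\kappa_i}$. This weight has no critical point in $\overline\Omega$. So its minimum over $\overline\Omega$ is attained only on $\po$, at points where $\partial_\nu a>0$. These points form a stable set, and Theorem \ref{thm2} applies.
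\end{proof}

\begin{rmk}
Under the reflection symmetries of \cite{KP} the function $j_\ep$ is invariant, so the symmetric point is critical for it. This recovers the main theorem of \cite{KP} for smooth $a$, now also for $n=3$.
\end{rmk}

\section{Estimate of the error term and the penalized problem}\label{s3}
We prove Proposition \ref{p1}. We first correct $V$ far from $\Sigma$. Let $\widehat V=\sum(-1)^{i+1}\widehat V_i$, where
\[-\Delta_a\widehat V_i=\chi_*(U_i^p-\bar U_i^p)\ \text{ in }\Omega,\qquad\widehat V_i=0\ \text{ on }\po .\]

\begin{lemma}\label{lV}
We have $0<\widehat V_i\le C\rho^{-\gamma}W_i\min\{1,\dd/\rho\}$, and $\widehat V_1\asymp w\min\{1,\dd/\rho\}$ for $\rho\ge\ep^{\beta_1}$. Moreover,
\[|\widehat V-V|+\rho|\nabla(\widehat V-V)|\lesssim(\rho+\ep^{\beta_1})\,w .\]
\end{lemma}
\begin{proof}
The source is nonnegative and at most $C\rho^{-2-\gamma}\min\{\rho/\delta_i,\delta_i/\rho\}^2W_i$. Since $\cK(\rho,\varrho)W_i(\varrho)\le W_i(\rho)$, the upper bound follows from Lemma \ref{green}. For the lower bound at a point $y$, integrate \eqref{G} over $\{r\le\delta_1\}\cap B(y,C\rho(y))$. The source has mass $\asymp\delta_1^\gamma\rho^\kappa$ there, which gives $\widehat V_1\ge c\delta_1^\gamma\rho^{-2\gamma}\min\{1,\ep\dd/\rho^2\}$.

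Write $\bar U_i=\alpha_n\delta_i^\gamma g^{-\gamma}$, so that $g\asymp(\rho+\ep)^2$. By \eqref{dist}, $\Delta_xg=2n+O(\ep)$ and $|\nabla_xg|^2=4(g-\delta_i^2)+O(\ep g)$. Hence
\begin{equation}\label{Ubar}
-\Delta_x\bar U_i=\bar U_i^p+O\big(\ep\delta_i^\gamma(\rho+\ep)^{-n}\big)=\bar U_i^p+O(\rho^{-1-\gamma}W_i).
\end{equation}
The function $U_i-\bar U_i$, its horizontal derivatives and $\rho\nabla_x(U_i-\bar U_i)$ are all $O(\rho^{-\gamma}W_i)$. It follows that $\Delta_a\big(\widehat V_i-\chi_*(U_i-\bar U_i)\big)=O(\rho^{-1-\gamma}W_i)$. Since $2\gamma\ge1$, we have $\cK(\rho,\varrho)\,\varrho\,W_i(\varrho)\le C(\rho+\delta_i)W_i(\rho)$ for all $\varrho$. Now apply Lemma \ref{green}, whose sum has $O(|\log\ep|)$ terms.
\end{proof}

For a function $v$ with $v-\widehat V\prec w$, let
\[\widetilde L_v\phi=-\Delta_a\phi-f'(v)\phi+\sum_{i,j}Z_{ij}\int_{F_z}Z_{ij}\phi\,dx .\]

\begin{lemma}\label{lL}
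The Dirichlet problem $\widetilde L_v\phi=g$ is uniquely solvable. For $0\le\theta\le1$, the bound $\rho^{2+\gamma}|g|\le W^\theta$ implies $\rho^\gamma(|\phi|+\rho|\nabla\phi|)\lesssim W^\theta$.
\end{lemma}
\begin{proof}
By the Fredholm alternative and local elliptic estimates, it suffices to bound $\phi$ a priori. We prove a uniform bound for $0<\theta<1$. The endpoints then follow with a loss $\ep^{-\sigma}$, because $c\ep^{(n+1)/2}\le W\le C$.

Let $\|\phi\|=\sup\rho^\gamma|\phi|W^{-\theta}$. Since $W(\varrho)\le W(\rho)/\cK(\rho,\varrho)$, we have $\sum_\varrho\cK(\rho,\varrho)W(\varrho)^\theta\le C_\theta W(\rho)^\theta$. Also $\rho^2f'(v)\le CW^{p-1}$, which is small outside sufficiently wide cores. Lemma \ref{green} therefore gives
\[\|\phi\|\le C\|\rho^2g\|+C\sup_{\text{cores}}\rho^\gamma|\phi| .\]
Suppose that $\|\phi\|=1$ and $\|\rho^2g\|\to0$ along a sequence $\ep\to0$. Rescale by $\delta_i$ around a point of a core where $\rho^\gamma|\phi|\ge c$. We obtain a nonzero limit on $\R^\kappa\times(\R^n\setminus\{-s_i\})$, which solves the equation of Lemma \ref{liouville}. It is $O(|y|^{-\gamma(1+\theta)})$ at infinity and $O(|y+s_i|^{-\gamma(1-\theta)})$ near $y=-s_i$. The singularity is removable because $\gamma(1-\theta)<n-2$. This contradicts Lemma \ref{liouville}.
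\end{proof}

\begin{proof}[Proof of Proposition \ref{p1}]
With $u=\widehat V+\phi$, problem \eqref{P} becomes
\[\widetilde L_{\widehat V}\phi=R+f(\widehat V+\phi)-f(\widehat V)-f'(\widehat V)\phi ,\]
where the error term $R$ is the right-hand side of \eqref{P} minus its left-hand side, evaluated at $\widehat V$.

On the $i$-th zone, \eqref{W} and Lemma \ref{lV} give $\rho^\gamma|\widehat V-U_{[i]}|\le C\ep/W\le CW$. Hence $\rho^{2+\gamma}R\lesssim\ep W^{p-2}$ there, apart from a term $O(\ep^{3/4})$ supported in the core. On the exterior, $\rho^{2+\gamma}R\lesssim W^p+(\delta_1/\rho)^2W$. Thus, for some $c_0>0$,
\[\rho^{2+\gamma}|R|\le C\ep^{2c_0}\min\{W,\ep^{1/2}\}.\]
On the set $|\phi|\le\ep^{c_0}w$ the nonlinear remainder has pointwise Lipschitz constant $\prec\rho^{-2}$. Lemma \ref{lL} with $\theta=1$ and the contraction principle give a unique solution in this set. Using also $\theta=0$, we get
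\[\rho^\gamma(|\phi|+\rho|\nabla\phi|)\lesssim\ep^{2c_0}\min\{W,\ep^{1/2}\}.\]
Together with Lemma \ref{lV} this proves (ii). Since $f\in C^{1,\alpha}$, Schauder estimates give (i). For $\rho\ge\ep^{\beta_1}$, property (iii) follows from $u=\widehat V_1+\Op(w\min\{1,\dd/\rho\})$. For $\rho\le\ep^{\beta_1}$ it follows from $u=\sum U_{[i]}+\Op(w)$, which holds in the rescaled $C^1$ sense.
\end{proof}

\section{Dependence on the parameters}\label{s4}
Fix base values $(\ep,\tau)$; all estimates below are uniform in them. Let $\lambda=(\lambda_0,\lambda',\lambda'')$ range over a small cube of fixed size. A subscript $\lambda$ refers to the values $(e^{\lambda_0}\ep,\tau+\lambda')$. The component $\lambda''$ parametrizes compositions of the flows of finitely many vector fields spanning $TK$. We lift these diffeomorphisms to isometries $g_\lambda$ of $E'$ and of $E$. In this way derivatives in $z$ become derivatives in $\lambda$.

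In the normal coordinates of $\Sigma_\lambda$, the boundary is a graph $x_n=\mathfrak b_\lambda(z,x')=-(\ep t)_\lambda+O(\ep|x'|+|x'|^2)$. Let $\vartheta$ be a smooth function equal to $0$ on $[0,c]$ and to $1$ on $[2c,\infty)$, with $c$ small. Define $\Theta_\lambda$, from the coordinates of $\Sigma_0$ to those of $\Sigma_\lambda$, by
\[\Theta_\lambda(z,x)=g_\lambda\big(z,\ x+\vartheta(r/\ep)(\mathfrak b_\lambda\circ g_\lambda-\mathfrak b_0)(z,x')\,\nu\big),\qquad r\le2r_* .\]
This map preserves the fibration and $\po$. In the exterior of the tube $r\le 2c\ep$ it is uniformly smooth. We extend it to a family of diffeomorphisms of $\overline\Omega$, uniformly smooth there, with $\Theta_0=\mathrm{id}$. For $l\ge1$, $D^l\Theta_\lambda$ and all its $\lambda$-derivatives are $O(\rho^{1-l})$. Put $v_\lambda=u_\lambda\circ\Theta_\lambda$.

\begin{lemma}\label{lT}
There are uniformly bi-Lipschitz diffeomorphisms $\Xi_\lambda$, with $\Xi_0=\mathrm{id}$, which are radial in each fibre and equal to the identity outside the necks $1,\dots,k-1$, and which have the following properties. Put $\Psi_\lambda=\Theta_\lambda\circ\Xi_\lambda$ and $\tilde u_\lambda=u_\lambda\circ\Psi_\lambda$.
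\begin{enumerate}
\item[(i)] $\tilde u_\lambda=u_0$ near the nodal set of $u_0$. All $\lambda$-derivatives of $\tilde u_\lambda$ and of $\Xi_\lambda$ are $\lesssim1$ in the norms $\|\cdot\|_{2,\alpha;w}$ and $\|\cdot\|_{2,\alpha;\rho}$, respectively. Moreover $f'(\tilde u_\lambda)$ is tame in $L^\infty$.
\item[(ii)] $v_\lambda(y)$ is jointly $C^3$, and $\partial_\lambda^jD^lv_\lambda\lesssim\rho^{-l}w$ for $j+l\le3$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\chi$ be a cut-off supported in the necks $1,\dots,k-1$ and equal to $1$ where $(2C_1)^{-1}<r/r_i<2C_1$. On the $i$-th neck put $b=(-1)^{i+1}\ep^{1/2}r_i^{-\gamma}$. For a function $\varphi$ let $\Xi[\varphi](z,x)=(z,e^{-\chi\varphi/b}x)$. We define $\varphi_\lambda$ pointwise by the scalar equation
\begin{equation}\label{hod}
u_0+(1-\chi)\varphi=v_\lambda\circ\Xi[\varphi].
\end{equation}
By Proposition \ref{p1}(ii), $(v_\lambda-u_0)/b=O(|\lambda|+\ep^c)$ on the necks, in the rescaled $C^1$ norm. The $\varphi$-derivative of the difference of the two sides of \eqref{hod} is
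\[\mathfrak m=1-\chi+\chi\,b^{-1}(x\cdot\nabla_xv_\lambda)\circ\Xi[\varphi],\]
and $\mathfrak m\asymp1$ by Proposition \ref{p1}(iii). So $\varphi_\lambda$ is well defined, and $\varphi_\lambda/b$ is $C^1$-small on the necks. By Proposition \ref{p1}(i), $\|\varphi_\lambda\|_{3,\alpha;w}+\|\mathfrak m\|_{2,\alpha;1}\le C$. We set $\Xi_\lambda=\Xi[\varphi_\lambda]$.

Given $(\lambda,\varphi)$, let $\Psi=\Theta_\lambda\circ\Xi[\varphi]$ and $\tilde u=u_0+(1-\chi)\varphi$. Insert $\tilde u\circ\Psi^{-1}$ into \eqref{P} at the parameter $\lambda$, subtract the right-hand side from the left, and compose with $\Psi$. Call the result $\mathcal S(\lambda,\varphi)$. We claim that near $(\lambda,\varphi_\lambda)$ this is a smooth map from the norm $\|\cdot\|_{2,\alpha;w}$, with zero boundary values, to the norm $\|\cdot\|_{0,\alpha;w/\rho^2}$, and that all its derivatives at that point are $\lesssim1$. We check the three terms.
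\begin{itemize}
\item The coefficients of the transformed $\Delta_a$ are smooth functions of $\Psi$, $D\Psi$ and $\rho D^2\Psi$.
\item The terms $c_{ij}Z_{ij}$ live on the cores, where $\Psi$ is an isometry on each fibre. They are affine in $\varphi$ and smooth in $\lambda$.
\item Where $\chi=1$, the term $f(\tilde u)=f(u_0)$ does not depend on $\varphi$. Away from the nodal set $|\tilde u|\asymp w\min\{1,\dd/\rho\}$. So a variation $\dot\varphi$ satisfies $\|\dot\varphi/\tilde u\|_{0,\alpha;1}\le C\|\dot\varphi\|_{2,\alpha;w}$ there, and we can expand $f(\tilde u)(1+\dot\varphi/\tilde u)^{p-\ep}$. Derivatives of the exponent only produce powers of $\log|\tilde u|$.
\end{itemize}
This proves the claim.

Differentiating \eqref{hod}, we see that $\dot\varphi$ corresponds to the variation $(\mathfrak m\dot\varphi)\circ\Psi_\lambda^{-1}$ of $u_\lambda$. Since $\mathcal S(\lambda,\varphi_\lambda)=0$,
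\[D_\varphi\mathcal S(\lambda,\varphi_\lambda)\dot\varphi=\Big(\widetilde L_{u_\lambda}\big[(\mathfrak m\dot\varphi)\circ\Psi_\lambda^{-1}\big]\Big)\circ\Psi_\lambda .\]
By Lemma \ref{lL} with $\theta=1$ and Schauder estimates, this operator has an inverse of norm $\lesssim1$. The implicit function theorem and the uniqueness in Section \ref{s3} show that $\lambda\mapsto\varphi_\lambda$ is smooth. Differentiating $\mathcal S(\lambda,\varphi_\lambda)=0$ repeatedly, we find that every derivative of $\varphi_\lambda$ is $\lesssim1$. This gives (i), the assertion on $f'(\tilde u_\lambda)$ following as in the third item above.

By (i) and the $C^{3,\alpha}$ bound on $\varphi_\lambda$, both $\tilde u_\lambda$ and $\Xi_\lambda$ are jointly $C^3$ with the corresponding bounds. Since $v_\lambda=\tilde u_\lambda\circ\Xi_\lambda^{-1}$, (ii) follows.
\end{proof}

The quantities $c_{ij}$ and $\cF$ are integrals over the cores, where $v_\lambda=\tilde u_\lambda$. So they are tame in $(z,\log\ep,\tau)$.

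Now let $\tau$ be a scalar parameter, let $Y=\partial_\tau u$, and let $\dot\xi$ be the normal part of $\partial_\tau\xi$. Put $\upsilon=1$ if $\omega$ varies, $\upsilon=\ep$ if $t$ varies but $\omega$ does not, and $\upsilon=0$ if $\Sigma$ is fixed.

\begin{lemma}\label{lY}
In $\cT$ we have $|\nabla_hu|+|\Delta_hu|\lesssim w$ and
\[Y=-\dot\xi\cdot\nabla_xu+\Ol(w),\qquad|Y|+\rho|\nabla Y|+|\nabla_hY|+|\Delta_hY|\lesssim w+\upsilon w/\rho .\]
If $\Sigma$ is fixed, then $|Y-\partial_\tau V|+\rho|\nabla(Y-\partial_\tau V)|\prec\ep^{1/2}\rho^{-\gamma}$. If only $t$ varies, then $Y+\dot\xi\cdot\nabla_xu\prec w$ on the cores.
\end{lemma}
\begin{proof}
The fields $\partial_{\lambda''}\Theta$ span the horizontal directions, up to vertical fields of size $O(\rho)$. Also $\partial_\tau\Theta=\partial_\tau\xi+O(\rho)$. Both remainders keep their size under $\nabla_h$ and $\rho D$. Since $Y=\partial_\tau v-\partial_\tau\Theta\cdot\nabla u$, the first assertions follow from Lemma \ref{lT}(ii).

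Consider $v_\lambda-V_\lambda\circ\Theta_\lambda$. By Proposition \ref{p1}(ii) it is $\prec\ep^{1/2}\rho^{-\gamma}$ in the rescaled $C^1$ norm. The same holds for its $\tau$-derivative. Outside the necks this follows from \eqref{interp}. On the necks $w\asymp\ep^{1/2}\rho^{-\gamma}$, and it follows by interpolation with Lemma \ref{lT}(ii). If $\Sigma$ is fixed we may take $\Theta=\mathrm{id}$. If only $t$ varies, then on the cores $\partial_\tau(V\circ\Theta)=O(\ep w)$, $\partial_\tau\xi=O(\ep)$ and $\partial_\tau\Theta=\partial_\tau\xi+O(\ep r)$. The last two assertions follow.
\end{proof}

\section{Expansion of the reduced equations}\label{s5}
We prove Proposition \ref{p2}. By tameness and \eqref{interp}, it is enough to prove the expansions without derivatives.

\subsection{The coefficients $c_{ij}$}
Let $\phi=u-V$, $U_0=\bar U_1$ and $U_{k+1}=0$. On the support of $\chi_i$,
\[(-1)^{i+1}(u-\phi)=U_i-U_{i-1}-U_{i+1}+\Op(\rho^{-\gamma}\ep/W),\qquad\rho^\gamma\phi\prec\ep^{1/2}.\]
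By Lemma \ref{lY}, $\Delta_au=\Delta_xu+\Ol(w/\rho)$. For $|g|\le CU_i$ we have $|f(U_i+g)-f(U_i)-f'(U_i)g|\le CU_i^{p-2}g^2$. Using also \eqref{W} and \eqref{Ubar}, we obtain
\begin{equation}\label{Sexp}
S(u)=(-1)^{i+1}\big[\ep U_i^p\log U_i+pU_i^{p-1}(U_{i-1}+U_{i+1})\big]+(-\Delta_x-pU_i^{p-1})\phi+\Op\big(\rho^{-2-\gamma}\ep/W\big).
\end{equation}
Indeed, the discarded terms, multiplied by $\rho^{2+\gamma}W/\ep$, are
\[\lesssim\ep^{-1}\rho W^2+(\ep/W)^{p-1}+\ep W^{p-3}+\ep^c,\]
and this is $\prec1$ because $W\ge c\ep^{1/2}$.

For $j\le n$ we have $c_{ij}=\int_{F_z}S(u)T_{ij}\,dx$. The last term of \eqref{Sexp} contributes $\Op(\ep)$. So does the term with $\phi$: after integration by parts it is supported on two necks, where $\rho^\gamma\phi\prec\ep^{1/2}$ and $\rho^\gamma T_{ij}=O(\ep^{1/2})$.

In the remaining terms we replace $U_{i-1}$ by its value at $x=0$ and $U_{i+1}$ by $\alpha_n\delta_{i+1}^\gamma r^{2-n}$, and we drop $\chi_i$. The error is $\Op(\ep)$. We then use
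\begin{gather*}
\int U^p\psi_j=0,\qquad\int U^p\psi_j\log U=-\frac{\gamma^2A}n\mathbf 1_{j=0},\qquad\int pU^{p-1}\psi_j=\gamma B\,\mathbf 1_{j=0},\\
\alpha_n\int pU^{p-1}\psi_j\,|y+s|^{2-n}\,dy=B\psi_j(-s).
\end{gather*}
The last identity is Green's formula for $-\Delta\psi_j=pU^{p-1}\psi_j$, since $B=(n-2)|\mathbb S^{n-1}|\alpha_n$. Thus
\[\ep^{-1}c_{ij}=\Big(\gamma I_{i-1}-\frac{\gamma^2A}n\Big)\mathbf 1_{j=0}+B\Big(\frac{d_{i+1}}{d_i}\Big)^\gamma\psi_j(-s_i)+\Op(1),\]
with $d_{k+1}=0$. These are the first two expansions of Proposition \ref{p2}.

Next we test with $\Upsilon_{[i]}$. Since $\int Z_{n+1}\Upsilon=2$, the right-hand side of \eqref{P} gives $2c_{i,n+1}+O(\ep)$. On the other hand, \eqref{Sexp} gives $-\int Z_{i,n+1}\phi+\Ol(\ep)=c_{i,n+1}-\ep^{3/4}e_i+\Ol(\ep)$. This proves the third expansion.

\subsection{The total force}
Let $\eta$ be a section of $E$ with $\|\eta\|_{C^2}\le1$, and let $X=\chi_*\eta(z)$, viewed as a vector field on $\overline\Omega$. Multiplying $S(u)$ by $X\cdot\nabla u$ and integrating by parts, we get
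\begin{multline*}
\int_Km_0\,\eta\cdot\cF=\int_\Omega\Big[\Big(\frac{|\nabla u|^2}2-\frac{|u|^{p+1-\ep}}{p+1-\ep}\Big)\operatorname{div}(aX)-a\,DX(\nabla u,\nabla u)\Big]-\frac12\int_{\po}a|\nabla u|^2X\cdot\nu .
\end{multline*}
By Proposition \ref{p1}, Lemma \ref{lY} and \eqref{W}, up to errors $\Op(1)$ each fibre carries
\[\int_{F_z}\partial_{x_j}u\,\partial_{x_l}u=\frac{kA}n\mathbf 1_{j=l},\qquad\int_{F_z}|u|^{p+1-\ep}=kA,\qquad\int_{F_z}\big(|\nabla_hu|^2+r|\nabla u|^2\big)=0 .\]
Since $\frac12-\frac1{p+1}=\frac1n$, the integral over $\Omega$ equals
\[\frac{kA}n\int_\Sigma a\,(\operatorname{div}_\Sigma X+X\cdot\nabla\log a)+\Op(1)=\frac{kA}n\int_Km_0\,\eta\cdot\cH_{K_\omega}+\Op(1).\]

The part of $\po$ where $r>\ep^{1/2}$ contributes $\Op(1)$. On the rest of $\po$, Proposition \ref{p1}(ii) gives
\[|\nabla u|=4\gamma\alpha_n\delta_1^\gamma\,\ep t\,(\ep^2t^2+|x'|^2)^{-n/2}\,(1+\Op(1)).\]
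Stereographic projection shows that $\int_{\R^{n-1}}(1+|x'|^2)^{-n}=2^{-n}|\mathbb S^{n-1}|$. So the boundary term, with its sign, equals $-\int_Km_0\,\eta_n\gamma I_0/t+\Op(1)$. Note that $-\gamma I_0/t=\partial_t(I_0/2)$.

We have proved the expansion of $\cF$ in the dual norm of $C^2(K)$. As $\cF$ is tame in $z$, interpolation gives it in $C^0(K)$. This completes the proof of Proposition \ref{p2}.\qed

\section{The linearized operator and the resonances}\label{s6}
We prove Proposition \ref{p4}. Thus $u$ corresponds to the family of Proposition \ref{p3} with $M$ large, and $Q$ is the quadratic form of $L$ in $L^2(a\,dy)$. In this section the exponent implicit in $\prec$ may depend on $M$. The exponents $C$ in $\ep^{\pm C}$ depend only on $N,\kappa,k$.

\subsection{The quadratic form on a fibre}
For $\varphi\in H^1(F_z)$ vanishing on $\po$, let $|\varphi|_0$ and $|\varphi|_1$ be the $L^2(F_z)$ norms of $\varphi$ and $\nabla_x\varphi$. Set
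\[q_z(\varphi)=\frac1{m_0}\int_{F_z}\big(|\nabla_x\varphi|^2-f'(u)\varphi^2\big)\,m\,dx,\qquad\|\varphi\|_z^2=\inf_b\Big(\ep|b|^2+\Big|\varphi-\sum b_{ij}T_{ij}\Big|_1^2\Big).\]
Hardy's inequality gives $|\varphi/\rho|_0\le C|\varphi|_1$. Consequently $b_{ij}=\int Z_{ij}\varphi$ attains the infimum up to a constant factor. By \eqref{W}, $|w|_0\prec\ep$ and $|w/\rho|_0\lesssim1$.

We use the following functions of the form $Y=\chi_*\partial_\tau u$, obtained by varying $\mq$.
\begin{itemize}
\item $Y_{ij}$, for $1\le j\le n$, comes from varying $s_{i,j}$ at unit speed. $Y_{i0}$ comes from varying $\log d_i$ at unit speed with $\delta_is_i$ fixed.
\item $\ep P_n$ comes from varying $t$ at unit speed.
\item $P^b$ comes from varying $\omega$ in the direction $\omega^b$. Here the $\omega^b$ are finitely many smooth sections of $E'$ with $\sum\omega^b\otimes\omega^b=\mathrm{Id}$.
\end{itemize}
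For $\eta\in E_z$ put $P[\eta]=\sum_b(\eta\cdot\omega^b)P^b+\eta_nP_n$. Let $T_i=(T_{i1},\dots,T_{in})$ and $\cN_i=\chi_i\cN_{[i]}$. By Lemma \ref{lY} and Proposition \ref{p1},
\begin{equation}\label{PL2}
\Big|P[\eta]-\sum_i\eta\cdot T_i/\delta_i\Big|_0\prec|\eta| .
\end{equation}

Differentiate \eqref{P}, recalling that $c_{ij}=O(\ep^M)$. A dot denotes $\partial_\tau$. By Proposition \ref{p2} and Lemma \ref{lY}, each of the above functions $Y$ satisfies
\begin{equation}\label{LY}
-\Delta_vY-f'(u)Y=\sum\dot c_{ij}Z_{ij}+\Ol(w+\upsilon w/\rho),\qquad\dot c_{ij}\lesssim\ep .
\end{equation}
Hardy's inequality then gives
\begin{equation}\label{qY}
q_z(Y,\varphi)=\frac1{m_0}\sum\dot c_{ij}\int Z_{ij}\varphi\,m+\Op(\ep|\varphi|_1)\ \lesssim\ \ep|\varphi|_1 .
\end{equation}
On the cores, Lemma \ref{lY} gives $P[\eta]=-\tilde\eta\cdot\nabla_xu+\Op(|\eta|w/\ep)$ with $\tilde\eta-\eta\prec|\eta|$. Differentiating the definition of $\cF$, we deduce that
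\begin{equation}\label{dF}
\frac1{m_0}\sum\dot c_{ij}\int Z_{ij}P[\eta]\,m=\eta\cdot\dot\cF+\Op(|\eta|).
\end{equation}
Now pair \eqref{LY} with $P[\eta]$, and estimate the remainder in $L^2$ rather than by Hardy's inequality. This yields
\begin{equation}\label{qP}
q_z(P^b,P[\eta])\lesssim|\eta|,\qquad q_z(P_n)=\ep^{-1}\big(\partial_t^2\Phi+\Op(1)\big).
\end{equation}

By Lemma \ref{lY} and the formula for $V$,
\begin{equation}\label{YT}
\rho^\gamma\big(|Y_{ij}-T_{ij}|+\rho|\nabla_x(Y_{ij}-T_{ij})|\big)\le C\min\{\ep^{1/2},\ep/W\}+\Op(\ep^{1/2}).
\end{equation}
For $j\ge1$ the left-hand side is even $\prec\ep^{1/2}$. This is because $\psi_j$ decays like $|y|^{1-n}$ and vanishes at $0$, $s_i\prec1$, and $\partial_{s_i}\bar U_i=O(\delta_i/\ep)\bar U_i$. In particular, $T_{ij}$ can be replaced by $Y_{ij}$ in the definition of $\|\cdot\|_z$, at the cost of a factor $\lesssim1$. Hence \eqref{qY} implies
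\begin{equation}\label{qbd}
q_z(\varphi,\psi)\lesssim\|\varphi\|_z\|\psi\|_z,\qquad q_z(Y,\psi)\lesssim\ep^{1/2}\|\psi\|_z .
\end{equation}
Also $q_z(Y,Y_{ij})=\dot c_{ij}+\Op(\ep)$. Together with \eqref{qP} and Proposition \ref{p2}, this shows that
\begin{equation}\label{hess}
\text{the matrix of $q_z$ on $(\ep P_n,Y_{i0},Y_{ij})$ is }\ \ep\,D^2_{(t,\log d,s)}\Phi(\mq^0)+\Op(\ep).
\end{equation}

Let $\bar R=\ep^{-1/(2n)}$. For $j\ge1$, let $\widehat T_{ij}$ be $T_{ij}$ multiplied by a radial cut-off to the ball $|x/\delta_i-s_i|\le\bar R$. We say that $\psi$ is \emph{orthogonal} if
\[\int_{F_z}\psi\,\cN_i\,dx=\int_{F_z}\psi\,\widehat T_{ij}\,dx=0\qquad(1\le i\le k,\ 1\le j\le n).\]
We consider functions of the form
\begin{equation}\label{dec}
\varphi=\sum_{i=1}^k\ell_i\frac{\cN_i}{\delta_i}+\sum_{i=1}^{k-1}\zeta_i\cdot\frac{T_i}{\delta_i}+P[\eta]+\psi,\qquad\ell_i\in\R,\quad\zeta_i,\eta\in E_z,
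\end{equation}
and we set $\zeta_k=0$. With $I_i$ evaluated at $\mq^0$, put
\[\cV_z=\sum_{i=1}^k\frac{\Lambda\,\ell_i^2}{(\ep^{\beta_i}d_i^0)^2}+\sum_{i=1}^{k-1}\frac{2\gamma I_i\,\ep|\zeta_i|^2}{(\ep^{\beta_i}d_i^0)^2},\qquad[\varphi]_z^2=\cV_z+\frac{\eta_n^2}\ep+|\eta|^2+\|\psi\|_z^2 .\]

\begin{lemma}\label{lfib}
If $\psi$ is orthogonal, then
\[q_z(\varphi)=-\cV_z+q_z(\eta_nP_n+\psi)+\Op([\varphi]_z^2)+\Ol(|\eta|^2),\qquad\ep^{-1}\eta_n^2+\|\psi\|_z^2\lesssim q_z(\eta_nP_n+\psi).\]
\end{lemma}
\begin{proof}
\emph{The functions $\cN_i$.} Let $g=(-\Delta_v-f'(u)+\Lambda\delta_i^{-2})\cN_i$. It is supported in the $i$-th zone. The cut-off contributes $O(\ep^{1/2})$ to $\rho^{2+\gamma}g$, and only on the necks. The other terms contribute $\lesssim W^{p-1}(\ep/W+\ep^{1/2+c})+\rho W$. Hence $\rho^{2+\gamma}gW\prec\ep^{1/2}$, and so $\rho^{2+\gamma}g\prec1$. It follows that, for all $\phi$,
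\[q_z(\cN_i,\phi)=-\Lambda\delta_i^{-2}\int\cN_i\phi\,dx+\Op(\|\phi\|_z).\]
Since $\int\cN\psi_j=0$, we have $\delta_i^{-2}\int\cN_iT_{lj}=O(\ep)$. This gives the first sum in $\cV_z$. It also shows that the products of $\cN_i$ with the $T_l$ and with $\psi$ contribute $\Op([\varphi]_z^2)$.

\emph{The function $\psi$.} Let $b_{ij}=\int Z_{ij}\psi$. For $j\ge1$, parity gives $\delta_i^{-2}\int\widehat T_{ij}T_{il}=(A/n+o(1))\mathbf 1_{j=l}+O(\ep)$. Also $|\rho\widehat T_{ij}|_0\le C\bar R\delta_i^2$. Testing $\psi=\sum bT+(\psi-\sum bT)$ with $\widehat T_{ij}$ therefore gives $|b_{ij}|\le C\bar R\|\psi\|_z$. Thus
\begin{equation}\label{bsmall}
\ep^{1/2}b_{ij}\prec\|\psi\|_z\qquad(j\ge1).
\end{equation}
Write $\psi=\sum b_{ij}Y_{ij}+\psi^\perp$. By \eqref{YT} and orthogonality, both $\int Z_{ij}\psi^\perp$, $j\le n$, and $\delta_i^{-2}\int\cN_i\psi^\perp$ are $\prec\ep^{1/2}|b|$. Lemma \ref{coerc} then gives
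\[q_z(\psi^\perp)\ge c|\psi^\perp|_1^2-\Op(\ep|b|^2).\]
By \eqref{qY}, $q_z(Y,\psi^\perp)\lesssim\ep\|\psi\|_z$. The second assertion now follows from \eqref{hess}, \eqref{bsmall} and the positivity of the Hessian of $\Phi$ in $(t,\log d)$.

\emph{The remaining terms.} For $j\ge1$ we have $\|T_{ij}-Y_{ij}\|_z\prec\ep^{1/2}$. By \eqref{qbd} we may therefore replace $T_{ij}$ by $Y_{ij}$. Then \eqref{hess} gives the second sum in $\cV_z$. The products of these $Y_{ij}$ with $P_n$ and $\psi$ contribute $\Op([\varphi]_z^2)$, by \eqref{bsmall} and the block structure of the Hessian. The products of $P^b$ with $\cN_i$, $T_i$ and $\psi$, and of $P_n$ with $\cN_i$, contribute the same by \eqref{qY}. By \eqref{qP}, those of $P^b$ with $P[\eta]$ contribute $\Ol(|\eta|^2)$.
\end{proof}

\subsection{The quadratic form on $\Omega$}
In $L^2(F_z)$ the functions $\cN_i/\delta_i$ and $T_{ij}/\delta_i$, $j\ge1$, are mutually orthogonal, with squared norms $1$ and $A/n$, up to errors $\Op(1)$. Also $|T_{ij}-\widehat T_{ij}|_0\prec\delta_i$, because $\psi_j\in L^2(\R^n)$ for $n\ge3$. By \eqref{PL2}, each $\varphi\in H_0^1(\Omega)$ therefore has a unique decomposition \eqref{dec} with $\ell_i,\zeta_i,\eta$ of class $H^1$ on $K$, and with $\psi\in H_0^1(\Omega)$ orthogonal on almost every fibre. Define
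\begin{gather*}
\cE=\int_K\Big(\sum_{i=1}^k|\nabla\ell_i|^2+\frac An\sum_{i=1}^k|\nabla(\eta+\zeta_i)|^2\Big)a,\qquad\cV=\int_K\cV_z\,a,\\
\|\psi\|_*^2=\int_K\|\psi\|_z^2+\int_\cT|\nabla_h\psi|^2+\int_{\Omega\setminus\cT}|\nabla\psi|^2,\\
\tn\varphi^2=\cE+\cV+\ep^{-1}\|\eta_n\|_2^2+\|\eta\|_2^2+\|\psi\|_*^2 .
\end{gather*}
Note that $\|\varphi\|_{H^1}\le\ep^{-C}\tn\varphi$.

\begin{lemma}\label{lQ}
If $\psi$ is orthogonal, then
\[Q(\varphi)=\cE-\cV+Q^+(\eta_n,\psi)+\Op(\tn\varphi^2)+\Ol(\|\eta\|_2\tn\varphi),\]
where $Q^+$ is a quadratic form with $Q^+\lesssim\ep^{-1}\|\eta_n\|_2^2+\|\psi\|_*^2\lesssim Q^+$. For arbitrary $\psi$ in \eqref{dec} we have $Q(\varphi)-Q(\varphi-\psi)\lesssim\|\psi\|_*\tn\varphi$.
\end{lemma}
\begin{proof}
Take
\[Q^+=\int_Km_0\,q_z(\eta_nP_n+\psi)+\int_\cT a|\nabla_h\psi|^2+\int_{\Omega\setminus\cT}a\big(|\nabla\psi|^2-f'(u)\psi^2\big).\]
Its bounds follow from Lemma \ref{lfib}, \eqref{qP}, \eqref{qbd} and Poincar\'e's inequality, since $f'(u)\prec1$ outside $\cT$.

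By Lemma \ref{lfib}, it remains to compute $\int_\cT a|\nabla_h\varphi|^2$. When $\nabla_h$ falls on $\cN_i/\delta_i$, $T_i/\delta_i$ or $P$, Lemma \ref{lY} bounds the result in $L^2(F_z)$ by $\Ol(|\ell|+|\zeta|+|\eta|)$. Moreover $\|\ell\|_2+\|\zeta\|_2\prec\tn\varphi$. When it falls on the coefficients we obtain $\cE$, by \eqref{PL2} and the almost orthogonality above. Here we use that the metric and $m$ differ from their values on $K$ by $O(r+\ep^c)$.

For the products with $\nabla_h\psi$, we may replace $T_{ij}$ by $\widehat T_{ij}$. Differentiating the orthogonality conditions then gives
\[\delta_i^{-1}\int\widehat T_{ij}\nabla_h\psi=-\delta_i^{-1}\int\psi\,\nabla_h\widehat T_{ij}=O(\bar R\delta_i|\psi|_1)\prec\|\psi\|_z,\]
and similarly for $\cN_i$. This proves the expansion. The last assertion follows from \eqref{qbd} and the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{leig}
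Let $L\varphi=\mu\varphi$, with $\tn\varphi=1$ and $|\mu|\le\ep^{C_3}$, where $C_3=C_3(N,\kappa,k)$ is large. Then
\[\|\eta\|_2+\ep^{-1/2}\|\eta_n\|_2+\|\psi\|_*\prec1\qquad\text{and}\qquad\cV=\tfrac12+o(1).\]
\end{lemma}
\begin{proof}
Let $\dot\omega$ be a smooth section of $E'$, and let $Y=\partial_\tau u$ be the corresponding derivative, without cut-off. Then $LY=\sum\dot c_{ij}Z_{ij}+O(\ep^{M-C})$. Pairing with $\varphi$, we get $\int_\Omega a\sum\dot c_{ij}Z_{ij}\varphi\prec1$.

We have $\dot c_{ij}\lesssim\ep$ and $|\varphi-P[\eta]|_1\lesssim\ep^{-1/2}[\varphi]_z$. So we may replace $\varphi$ by $P[\eta]$. By \eqref{dF}, Proposition \ref{p2} and $\|\eta_n\|_2\le\ep^{1/2}$, it follows that
\[\Big|\int_Ka\,\eta\cdot\mathcal J\dot\omega\Big|\le C(\dot\omega)\,\ep^c .\]
The exponent $c$ does not depend on $\dot\omega$, and the bound holds for all $\ep$ and $\varphi$ under consideration. By the Banach--Steinhaus theorem on the Fr\'echet space of smooth sections, we can take $C(\dot\omega)=C\|\dot\omega\|_{C^l}$ for some $l$. Since $\mathcal J$ is invertible, $\eta\prec1$ in a Sobolev space of negative order. As $\eta$ is bounded in $H^1$, interpolation gives $\|\eta\|_2\prec1$.

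Let $\bar\eta=\eta+\frac1k\sum\zeta_i$. Since $\cV\le1$, we have $\|\bar\eta-\eta\|_2\le C\ep^{\beta_1-1/2}\prec\ep^{1/2}$. Test the eigenvalue equation with $P[\bar\eta]+\psi$, and polarize Lemma \ref{lQ}. As $\sum_i(\eta+\zeta_i)=k\bar\eta$, we obtain
\[\frac{kA}n\int_Ka|\nabla\bar\eta|^2+Q^+(\eta_n,\psi)\prec1 .\]
This proves the first assertion. Now $Q(\varphi)\prec1$ gives $\cE-\cV\prec1$, while $\cE+\cV=1+o(1)$.
\end{proof}

\subsection{Monotonicity of the small eigenvalues}
We use Section \ref{s4} with the single parameter $\lambda=\lambda_0$, so that $\ep$ is replaced by $e^\lambda\ep$. Then $\Psi_\lambda$ preserves the coordinate $z$ in the tube. Let $\cV_\lambda$ be $\cV$ with $\ep$ replaced by $e^\lambda\ep$.

\begin{lemma}\label{ltr}
Let $\varphi$ be as in Lemma \ref{leig}. There are functions $\varphi_\lambda$, with $\varphi_0=\varphi$, such that $\varphi_\lambda\circ\Psi_\lambda$ is tame in $H^1_0(\Omega)$, with an exponent depending only on $N,\kappa,k$, and
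\[\frac d{d\lambda}\Big|_{\lambda=0}Q_\lambda(\varphi_\lambda)\ge\frac14 .\]
\end{lemma}
\begin{proof}
Define $\varphi_\lambda$ by \eqref{dec} at the parameter $\lambda$, keeping the coefficients $\ell,\zeta,\eta$ and replacing $\psi$ by
\[\psi_\lambda=\Big(\psi+\sum b_{ij}\mathcal R_{ij}\Big)\circ\Psi_\lambda^{-1},\qquad\mathcal R_{ij}=\chi_i\Big((\delta_i/\delta_{i,\lambda})^\gamma(\psi_j)_{[i],\lambda}-(\psi_j)_{[i]}\Big).\]
Here $b_{ij}=\int Z_{ij}\psi$, and $(\psi_j)_{[i],\lambda}$ is read as a function of the coordinates $(z,x)$ of $\Sigma_0$. Tameness follows from Lemma \ref{lT}(i). For the functions $P$, use the identity $(\partial_\tau u)\circ\Psi=\partial_\tau\tilde u-\partial_\tau\Psi\cdot(D\Psi)^{-T}\nabla\tilde u$.

We claim that $\|\psi_\lambda\|_*\lesssim\|\psi\|_*$, where the left-hand norm is taken at the parameter $\lambda$. The factor $(\delta_i/\delta_{i,\lambda})^\gamma$ cancels the tails of order $r^{2-n}$ in $\mathcal R_{i0}$. Hence $|\mathcal R_{ij}|_0\le C\delta_i$ for every $n\ge3$. Moreover,
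\[\delta_i|\nabla b_{ij}|\le C\big(|\nabla_h\psi|_0+\delta_i|\psi|_1\big),\qquad|\nabla_h\mathcal R_{ij}|_0\le C|w|_0\prec\ep .\]
So the horizontal gradient of $\psi+\sum b\mathcal R$ is $\lesssim\|\psi\|_*$ in $L^2$. On each fibre,
\[\psi+\sum b\mathcal R=\Big(\psi-\sum bT\Big)+\sum b_{ij}(\delta_i/\delta_{i,\lambda})^\gamma\chi_i(\psi_j)_{[i],\lambda}.\]
Outside the necks and the exterior, $\Psi_\lambda$ is the identity in normal coordinates. There $\chi_i(\psi_j)_{[i],\lambda}$ coincides with $T_{ij,\lambda}$, and the horizontal directions of $\Sigma_0$ and $\Sigma_\lambda$ differ by vertical fields of size $O(r)$. These are harmless, since $|r\nabla_x\phi|_0\lesssim\|\phi\|_z$ for all $\phi$. On the necks and the exterior $W\le C\ep^{1/2}$. There the full gradient of $\psi+\sum b\mathcal R$ is $\lesssim\|\psi\|_*$ in $L^2$, and $\Psi_\lambda$ is uniformly bi-Lipschitz. The claim follows.

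Lemmas \ref{lQ} and \ref{leig} now give, uniformly for $\lambda$ in a fixed interval,
\[Q_\lambda(\varphi_\lambda)=Q_\lambda(\varphi_\lambda-\psi_\lambda)+\Op(1)=\cE-\cV_\lambda+\Op(1).\]
After the change of variables $\Psi_\lambda$, Lemma \ref{lT}(i) shows that the left-hand side is tame. By \eqref{interp} we may differentiate the expansion. The quantity $\cE$ does not depend on $\lambda$. Each term of $\cV_\lambda$ is a multiple of $e^{-2\beta_i\lambda}$ or of $e^{(1-2\beta_i)\lambda}$, and $\beta_i>1$. So the derivative at $\lambda=0$ is at least $\cV+o(1)=\frac12+o(1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p4}]
Let $\widehat Q_\lambda$ and $\widehat M_\lambda$ be the form $Q_\lambda$ and the squared norm of $L^2(a\,dy)$, pulled back by $\Psi_\lambda$. They are tame families of bounded forms on $H_0^1(\Omega)$. By the min-max principle, each eigenvalue $\mu_j$ of $L$ is locally Lipschitz in $\ep$. At a point of differentiability,
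\[\ep\frac{d\mu_j}{d\ep}=\frac{(\widehat Q_0'-\mu_j\widehat M_0')(\varphi)}{\widehat M_0(\varphi)}\]
for some eigenfunction $\varphi$. To see this, let $\varphi$ be a limit of normalized eigenfunctions $\varphi^\lambda$ as $\lambda\to0$. Subtract the eigenvalue equations at $\lambda$ and at $0$, evaluated on the pair $(\varphi^\lambda,\varphi)$, and divide by $\lambda$.

Suppose that $|\mu_j|\le\ep^{C_3}$, and normalize $\tn\varphi=1$. Since $\varphi$ is an eigenfunction, the numerator differs from the derivative in Lemma \ref{ltr} by $O(|\mu_j|\ep^{-C})$. After increasing $C_3$, it is at least $\frac18$. The denominator is at most $\ep^{-C}$. Hence
\[\frac{d\mu_j}{d\ep}\ge\ep^C\qquad\text{almost everywhere on }\{|\mu_j|\le\ep^{C_3}\}.\]
For $C_2>C_3$, the set of $\ep\in[\ep_1/2,\ep_1]$ with $|\mu_j|\le\ep_1^{l+C_2}$ is therefore an interval of length at most $\ep_1^{l+C_2-C}$. Since $f'(u)\le\ep^{-C}$, Weyl's law shows that this set is nonempty for at most $\ep_1^{-C}$ indices $j$. Taking $C_2$ large concludes the proof.
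\end{proof}

\appendix
\section{Three linear estimates}
In a bounded smooth domain of $\R^N$, $N\ge3$, the Dirichlet Green function of $-\Delta_a$ satisfies
\begin{equation}\label{G}
G(y,y')\asymp|y-y'|^{2-N}\min\Big\{1,\frac{\dd(y)\dd(y')}{|y-y'|^2}\Big\}.
\end{equation}
This is proved in \cite{Zh} for the Laplacian, and \cite{HS} shows that the two Green functions are comparable.

\begin{lemma}\label{green}
Let $-\Delta_a\phi=g$ in $\Omega$ and $\phi=0$ on $\po$. Suppose that $\rho^{2+\gamma}|g|\le b(\rho)$, where $b(\rho)\asymp b(\varrho)$ whenever $\rho\asymp\varrho$. Then
\[\rho^\gamma(|\phi|+\rho|\nabla\phi|)\le C\sum_\varrho\cK(\rho,\varrho)\,b(\varrho),\]
the sum being over the dyadic numbers $\varrho$ with $\ep^{\beta_k}\le\varrho\le C$.
\end{lemma}
\begin{proof}
Fix $y$, and consider the shell $\{\rho\asymp\varrho\}$. Let $\rho_<$ and $\rho_>$ be the smaller and the larger of $\rho(y)$ and $\varrho$. The shell meets a ball of radius $D\ge\varrho$ in a set of volume at most $C\varrho^nD^\kappa$. Since $n\ge3$, the integral of $|y-y'|^{2-N}$ over the shell is at most $C\varrho^n\rho_>^{2-n}$.

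If $\rho_<\ll\rho_>$, then $|y-y'|\ge c\rho_>$. As $\dd\le C(\rho+\ep)$, the minimum in \eqref{G} is then at most $C(\rho_<+\ep)/(\rho_>+\ep)$. In all cases the shell contributes at most $C\rho^{-\gamma}\cK(\rho,\varrho)b(\varrho)$ to $|\phi(y)|$. The gradient bound follows from local elliptic estimates.
\end{proof}

\begin{lemma}\label{liouville}
Let $\phi(z,y)$ solve
\[-\Delta\phi-pU(y)^{p-1}\phi+\sum_{j=0}^{n+1}Z_j(y)\int_{\R^n}Z_j\,\phi(z,\cdot)=0\quad\text{in }\R^\kappa\times\R^n ,\]
with $|\phi|\le C(1+|y|)^{-b}$ for some $b>\gamma$. Then $\phi=0$.
\end{lemma}
\begin{proof}
Elliptic estimates at scale $1+|y|$ give $|D^l\phi|\le C_l(1+|y|)^{-b-l}$. Let $\phi_1$ be a derivative of $\phi$ in $z$ of order $l$, where $2(b+l)>n$. It solves the same equation. The function $g(z)=\frac12\int\phi_1^2\,dy$ is bounded and satisfies $\Delta g\ge\widetilde Q_0(\phi_1(z,\cdot))$.

Translating in $z$ and passing to a limit, we may assume that $g$ attains its supremum. At the maximum point, \eqref{pos} forces $\phi_1(z,\cdot)=0$. So the supremum is $0$. Thus $\phi$ is a bounded polynomial in $z$, and hence is independent of $z$. Then $\phi\in D^{1,2}(\R^n)$ and $\widetilde Q_0(\phi)=0$, so $\phi=0$.
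\end{proof}

\begin{lemma}\label{coerc}
With the notation of Section \ref{s6}, for small $\ep$,
\[q_z(\varphi)\ge c|\varphi|_1^2-C\sum_{i=1}^k\Big[\Big(\delta_i^{-2}\int\cN_i\varphi\Big)^2+\sum_{j=0}^n\Big(\int Z_{ij}\varphi\Big)^2\Big].\]
\end{lemma}
\begin{proof}
Otherwise there is a sequence with $\ep\to0$, $|\varphi|_1=1$ and $\limsup q_z(\varphi)\le0$, along which the integrals on the right tend to $0$. Let $\varphi_i\in D^{1,2}(\R^n)$ be the weak limit of $\varphi$ rescaled around the $i$-th bubble. It satisfies $\int\cN\varphi_i=0$ and $\int Z_j\varphi_i=0$ for $j\le n$. Hence $Q_0(\varphi_i)>0$ unless $\varphi_i=0$.

Since $\rho^2f'(u)\le CW^{p-1}$, Hardy's inequality and local compactness give
\[m_0^{-1}\int f'(u)\varphi^2m\to\sum_i\int pU^{p-1}\varphi_i^2 .\]
The cores are disjoint, so lower semicontinuity yields $\sum_iQ_0(\varphi_i)\le0$. Thus all the $\varphi_i$ vanish. Then $|\varphi|_1\to0$, a contradiction.
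\end{proof}

\end{document}
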